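\documentclass[11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title[Cylinder concatenation and translation lengths in the curve graph]{Cylinder concatenation and pseudo-Anosovs with small translation length in the curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the pseudo-Anosov mapping classes of a closed surface of genus $g$ that fix a $k$-dimensional subspace of homology, we show that the least asymptotic translation length in the curve graph is comparable to $(k+1)/g^{2}$, uniformly in $g$ and $k$. This settles the curve graph version of a question of Ellenberg. The examples are obtained by twisting about the core curve of a cylinder built by concatenation. The matching lower bound comes from feedback sets in the transition graph of a Markov partition. As a further application, we prove that for $g\geq 3$ a pseudo-Anosov with translation length at most $1/(14000g)$ normally generates the mapping class group. The order $1/g$ is optimal.
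\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is an oriented closed surface with genus $g\geq 2$ and mapping class group $\Mod(S)$. The curve graph $\C(S)$ has a vertex for each isotopy class of essential simple closed curves, and an edge of length one for each pair of classes with disjoint representatives. The {\em asymptotic translation length} of $f\in\Mod(S)$ is
\[\ell_{\C}(f)=\lim_{j\to\infty}\frac{d_{\C}(c,f^{j}(c))}{j},\]
where $c$ is any vertex. Masur-Minsky \cite{MM} proved that it is positive when $f$ is pseudo-Anosov. We write $A\asymp B$, and call $A$ and $B$ {\em comparable}, if $A/B$ lies between two positive absolute constants.

Gadre-Tsai \cite{GT} showed that the least value of $\ell_{\C}$ on the pseudo-Anosov elements of $\Mod(S)$ is comparable to $1/g^{2}$. Baik-Shin \cite{BS} showed that in the Torelli group, which consists of the classes acting trivially on homology, the least value is comparable to $1/g$. We are concerned with what happens between these extremes.

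\subsection*{Invariant homology} Let $\kappa(f)$ be the dimension of the subspace of $H_{1}(S,\R)$ fixed pointwise by $f$, so that the mapping torus of $f$ has first Betti number $\kappa(f)+1$. For $0\leq k\leq 2g$, put
\[L_{\C}(k,g)=\inf\{\ell_{\C}(f)\,|\,f\text{ is pseudo-Anosov and }\kappa(f)\geq k\}.\]

The corresponding quantity for the Teichm{\"u}ller metric is well understood. It is comparable to $1/g$ for $k=0$ by Penner \cite{P}, and to $1$ for $k=2g$ by Farb-Leininger-Margalit \cite{FLM}. Ellenberg asked for an interpolation, and Agol-Leininger-Margalit \cite{ALM} proved that the order is $(k+1)/g$.

Baik-Kim-Wu \cite{BKW} took up the same question in the curve graph and obtained
\[\frac{c}{g(2g-k+1)}\leq L_{\C}(k,g)\leq C\,\frac{k+1}{g\log g}\]
for absolute constants $c$ and $C$. To our knowledge, these estimates and the two extreme cases above are the best available. Their lower bound remains of order $1/g^{2}$ for all $k\leq g$. When $k$ is about $\sqrt{g}$, for instance, they locate $L_{\C}(k,g)$ only between the orders $1/g^{2}$ and $1/g$. We determine the order in the entire range.

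\begin{theorem}\label{main}
For all $g\geq 2$ and $0\leq k\leq 2g$, we have
\[L_{\C}(k,g)\asymp\frac{k+1}{g^{2}}.\]
More precisely, $L_{\C}(k,g)\geq (k+1)/(28000g^{2})$ always, and $L_{\C}(k,g)\leq 512(k+1)/g^{2}$ whenever $g\geq 32(k+1)$.
\end{theorem}

Both inequalities are new for intermediate $k$. The lower bound holds more generally when $k$ is the dimension of any eigenspace of $f$ on homology with coefficients in any field.

\subsection*{Normal generators} A mapping class is a {\em normal generator} if its conjugates generate $\Mod(S)$. Lanier-Margalit \cite{LM} proved that, for $g\geq 3$, every pseudo-Anosov with stretch factor at most $\sqrt{2}$ is a normal generator. Baik-Kin-Shin-Wu \cite{BKSW} asked whether small translation length in the curve graph has the same consequence, and obtained positive results for fibrations of a fixed $3$-manifold. The examples of Baik-Shin show that a threshold can have order at most $1/g$, and Baik-Kim-Wu \cite{BKW} found examples outside the Torelli group with the same property. The theorem of Lanier-Margalit does not apply here, since a bound on $\ell_{\C}$ gives no upper bound on the stretch factor.

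\begin{theorem}\label{normal}
Let $g\geq 3$. Every pseudo-Anosov $f\in\Mod(S)$ with $\ell_{\C}(f)\leq 1/(14000g)$ is a normal generator.
\end{theorem}

It follows that the least translation length of a pseudo-Anosov is comparable to $1/g$ in every proper normal subgroup containing the Torelli group, with constants independent of the subgroup. This applies in particular to all level $m$ congruence subgroups, $m\geq 2$.

\subsection*{Sketch of proof of Theorem~\ref{main}} The upper bound starts from the method of {\em cylinder concatenation} of Jeffreys \cite{J}. He cuts square-tiled surfaces along slits and reglues them crosswise, which multiplies the gluing permutations by a transposition and merges two cylinders into one. In this way he builds complicated surfaces carried by a single horizontal and a single vertical cylinder, and then twists about the core curves to obtain pseudo-Anosovs with controlled translation lengths.

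We apply such cross-gluings to parallel segments in a torus. Each one adds a handle, and together they merge many vertical circles into one curve $b$. The handles are arranged in four horizontal rows, and a homeomorphism $\rho$ rotates the rows at slightly different speeds. The handles supply the invariant homology. Because $b$ is a single curve whose $\rho$-orbit fills, a theorem of Fathi turns $\rho$ into a pseudo-Anosov by twisting about $b$. The speeds are so close that some iterate of order $g^{2}/(k+1)$ carries $b$ to a curve disjoint from $b$. A related effect produces small translation lengths in fibred cones in the work of Kin-Shin \cite{KS} and Baik-Shin-Wu \cite{BSW}.

For the lower bound we follow Gadre-Tsai in estimating how soon a power of a transition matrix becomes positive. The new ingredient is the least number $\nu$ of vertices needed to meet every directed cycle of the transition graph. Linear algebra gives $\kappa(f)\leq\nu$. On the other hand, we find at least $\nu$ different lengths of short closed walks at one vertex. A theorem of Erd\H{o}s-Graham then gives a positive power of order $g^{2}/\nu$.

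\subsection*{Plan of the paper} Section~\ref{back} collects the results that we quote. The inequality between $\nu$ and $\ell_{\C}$, and with it the lower bound in Theorem~\ref{main}, is proved in Section~\ref{markov}. Section~\ref{con} contains the construction and completes the proof of that theorem. Theorem~\ref{normal} is proved in Section~\ref{ng}.

\section{Flat structures and Dehn twists}\label{back}

General references for this section are the books of Fathi-Laudenbach-Po{\'e}naru \cite{FLP} and Farb-Margalit \cite{FM}. We write $i(\cdot,\cdot)$ for geometric intersection number and $T_{c}$ for the Dehn twist about a curve $c$.

\subsection{Flat structures}\label{flat}

A pseudo-Anosov class has a representative $f$ that is affine for a singular flat metric on $S$. It multiplies horizontal lengths by some $\lambda>1$ and vertical lengths by $1/\lambda$. A singularity $z$ has cone angle $p_{z}\pi$ with $p_{z}\geq 3$, and emits $p_{z}$ horizontal and $p_{z}$ vertical rays, called {\em prongs}. Since $\sum(p_{z}-2)=4g-4$, we have
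\begin{equation}\label{prongs}
6\leq\sum_{z}p_{z}\leq 12(g-1).
\end{equation}
There are no horizontal or vertical saddle connections or closed leaves, every prong is dense, and $f$ is topologically mixing.

Every essential simple closed curve has a geodesic representative that is a concatenation of saddle connections. This representative is unique, or else is one of the two boundary curves of a flat cylinder. If $i(c,c')=0$, then geodesic representatives of $c$ and $c'$ never cross transversely at a non-singular point. Indeed, the universal cover is CAT(0), so two lifts crossing in this way would have linked endpoints.

\subsection{Dehn twists}

Let $a_{1},\ldots,a_{s}$ be disjoint, essential and pairwise non-isotopic simple closed curves, and let $h=\prod T_{a_{l}}^{e_{l}}$, with exponents of arbitrary signs. For all curves $b$ and $c$, we have \cite[Lemma 4.2]{Iv}
\begin{equation}\label{twist}
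i(h(b),c)\geq\sum_{l=1}^{s}(|e_{l}|-2)\,i(a_{l},b)\,i(a_{l},c)-i(b,c).
\end{equation}

A family of curves {\em fills} $S$ if every essential simple closed curve has positive intersection number with some member of the family.

\begin{theorem}[Fathi \cite{Fa}]\label{fathi}
Let $\rho\in\Mod(S)$ and let $b$ be an essential simple closed curve. If the curves $\rho^{j}(b)$, $j\in\Z$, fill $S$, then $T_{b}^{q}\rho$ is pseudo-Anosov for all but finitely many integers $q$.
\end{theorem}

For very large $k$, our upper bound will be supplied by the Torelli group.

\begin{theorem}[Baik-Shin \cite{BS}]\label{torelli}
There is an absolute constant $C_{0}$ such that $L_{\C}(2g,g)\leq C_{0}/g$ for all $g\geq 2$.
\end{theorem}

\subsection{The Frobenius problem}

We use the following consequence of the main estimate of \cite{EG}.

\begin{theorem}[Erd\H{o}s-Graham]\label{EG}
Let $0<a_{1}<\cdots<a_{s}$ be integers with greatest common divisor $1$. Then every integer that is at least $2a_{s}^{2}/s$ is a non-negative integer combination of $a_{1},\ldots,a_{s}$.
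\end{theorem}

\section{Markov partitions, transition graphs and feedback sets}\label{markov}

Fix a pseudo-Anosov $f$, with its flat structure. We attach to $f$ a directed graph with $O(g)$ vertices, and then compare the cycles of this graph with homology and with distances in $\C(S)$.

\subsection{Markov partitions}

The following construction is classical; compare \cite[Expos{\'e} 10]{FLP}. We include it because we need the number of rectangles and the position of the singularities.

\begin{lemma}\label{partition}
There is a union $I$ of initial segments of all the vertical prongs, and a union $J$ of initial segments of all the horizontal prongs, such that
\[f(I)\subset I\quad\text{and}\quad f^{-1}(J)\subset J,\]
and such that $S\setminus(I\cup J)$ consists of $r$ open rectangles, with $3\leq r\leq 18(g-1)$.
\end{lemma}

\begin{proof}
Let $I_{0}$ be the union of the initial segments of a common length on all vertical prongs. Choose this length so that no free endpoint of $I_{0}$ lies on a horizontal prong, which excludes only countably many values. Then $f(I_{0})\subset I_{0}$.

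Follow each horizontal prong until it first returns to $I_{0}$, and let $J$ be the union of these segments. The segments of $f^{-1}(J)$ stop on first meeting the larger set $f^{-1}(I_{0})$, so $f^{-1}(J)\subset J$.

Now prolong each segment of $I_{0}$ until it next meets $J$, and call the result $I$. On a given prong, $f(I)$ ends at the first point of $f(J)$ beyond $f(I_{0})$. The endpoint of $I$ on that prong lies in $J\subset f(J)$ and is beyond $f(I_{0})$. Hence $f(I)\subset I$.

As there are no horizontal or vertical saddle connections, $I$ and $J$ meet only at the singularities and at $2\sum p_{z}$ junctions shaped like the letter T. The complementary regions are therefore non-singular and have only right-angled corners. There are $2p_{z}$ corners at a singularity $z$ and two at each junction. Every boundary component has a corner since there are no closed leaves, so by the Gauss-Bonnet formula every region is a rectangle. Counting corners gives $4r=6\sum p_{z}$, and (\ref{prongs}) completes the proof.
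\end{proof}

Let $R$ and $R'$ be two of the rectangles and let $m\geq 1$. By the two inclusions in the lemma, each component of $f^{m}(R)\cap R'$ is a subrectangle having the full width of $R'$ and the full height of $f^{m}(R)$. Let $A$ be the matrix whose $(R,R')$ entry counts the components of $f(R)\cap R'$. Then the entries of $A^{m}$ count the components of $f^{m}(R)\cap R'$.

The {\em transition graph} $\G$ has the rectangles as its vertices, and an arrow $R\to R'$ whenever the corresponding entry of $A$ is non-zero. Since $f$ is mixing, $\G$ is strongly connected and the lengths of its directed cycles have greatest common divisor $1$.

\subsection{Feedback sets and homology}\label{feedback}

A {\em feedback set} is a set of vertices of $\G$ that meets every directed cycle. Let $\nu\geq 1$ be the least size of a feedback set.

Take the union of $I$ with the horizontal midlines of the rectangles, and collapse each component of $I$, which is a tree, to a point. This gives an embedded graph $\Gamma\subset S$ with one edge for each rectangle. Any loop in $S$ can be pushed off the forest $J$, and is then homotopic to a concatenation of midlines and paths in $I$. So $H_{1}(\Gamma,\F)\to H_{1}(S,\F)$ is surjective for every field $\F$.

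The image under $f$ of a midline is a horizontal segment with endpoints in $I$. Hence $f|_{\Gamma}$ is homotopic in $S$ to a cellular map $\varphi:\Gamma\to\Gamma$ that sends the edge of $R$ to a path using only edges of rectangles $R'$ with $R\to R'$.

Fix a feedback set $F$ of size $\nu$, and regard it as a set of edges of $\Gamma$. The other vertices of $\G$ span a graph without directed cycles. We can therefore number the other edges of $\Gamma$ as $e_{1},\ldots,e_{r-\nu}$ in such a way that
\begin{equation}\label{order}
\varphi(e_{j})\text{ uses only edges in }F\cup\{e_{1},\ldots,e_{j-1}\}.
\end{equation}

\begin{lemma}\label{homology}
For every field $\F$, every eigenspace of $f$ on $H_{1}(S,\F)$ has dimension at most $\nu$.
\end{lemma}

\begin{proof}
Let $\mu$ be an eigenvalue, necessarily non-zero, and consider the map $\varphi-\mu$ on cellular $1$-chains of $\Gamma$. By (\ref{order}), its submatrix indexed by $e_{1},\ldots,e_{r-\nu}$ is triangular with diagonal entries $-\mu$. So its kernel has dimension at most $\nu$. The same holds for its restriction to the invariant subspace $H_{1}(\Gamma,\F)$. The cokernel of this restriction then also has dimension at most $\nu$, and it surjects onto the cokernel of $f-\mu$ on $H_{1}(S,\F)$. The latter has the same dimension as the eigenspace.
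\end{proof}

\subsection{Mixing lemmas}

The first lemma says that large feedback sets force rapid mixing. The second converts mixing into distance in the curve graph.

\begin{lemma}\label{mixing}
Every entry of $A^{m}$ is positive for all $m\geq 20r^{2}/\nu$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ of $\G$, and let $V_{m}$ be the set of endpoints of directed walks of length exactly $m$ that start at $v$. If $m\geq r$, then $V_{m}$ is a feedback set. Indeed, we can reach any given directed cycle from $v$ in fewer than $r$ steps, and then travel around it until we have taken $m$ steps. Hence
\[\sum_{m=r}^{2r-1}|V_{m}|\geq r\nu,\]
and some vertex $u$ lies in $V_{m}$ for at least $\nu$ of these values of $m$. Appending one fixed path from $u$ to $v$ gives closed walks at $v$ of at least $\nu$ different lengths, all at most $3r$.

Let $B$ be the set of all positive integers up to $3r$ that are lengths of closed walks at $v$. We have shown that $|B|\geq\nu$. Given a simple directed cycle of length $l$, there is a closed walk at $v$ of some length $d\leq 2r$ that meets the cycle, and hence another of length $d+l\leq 3r$. So the greatest common divisor of $B$ divides every such $l$, and equals $1$.

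By Theorem~\ref{EG}, there are closed walks at $v$ of every length at least $18r^{2}/\nu$. Any vertex can be joined to $v$, and $v$ to any vertex, in at most $r\leq r^{2}/\nu$ steps. The lemma follows.
\end{proof}

The next argument replaces curves by saddle connections, a device also used by Minsky-Taylor \cite{MT}. It plays the role of the nesting lemma for train tracks in \cite{MM,GT}.

\begin{lemma}\label{distance}
If every entry of $A^{M}$ is at least $3$, then $\ell_{\C}(f)\geq 1/M$.
\end{lemma}

\begin{proof}
An oriented saddle connection $\sigma$ is neither horizontal nor vertical, so it begins by entering some rectangle through a corner. Follow it until it next reaches the boundary of that rectangle. Call $\sigma$ {\em flat} if it arrives on the opposite vertical side, possibly at a corner. Otherwise it arrives on the opposite horizontal side, and we call it {\em steep}.

The map $f$ divides slopes by $\lambda^{2}$, and there are finitely many rectangles. So $f^{j}(\sigma)$ is flat for all large $j$ and steep for all very negative $j$. Define
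\[\psi(\sigma)=\min\{j\in\Z\,|\,f^{j}(\sigma)\text{ is flat}\},\]
and note that $\psi(f(\sigma))=\psi(\sigma)-1$.

We claim that if $\psi(\sigma')>\psi(\sigma)+M$, then $\sigma$ and $\sigma'$ cross transversely at a non-singular point. Put $j=\psi(\sigma)$. A segment of $f^{j}(\sigma)$ joins the two vertical sides of some rectangle $R$. Since $f^{j+M}(\sigma')$ is steep, its initial segment runs through the interior of some rectangle $R'$ and joins the two horizontal sides.

The set $f^{M}(R)\cap R'$ has at least three components. One of them is therefore a horizontal strip of $R'$ whose closure misses both horizontal sides of $R'$. This strip has the full height of $f^{M}(R)$, so $f^{j+M}(\sigma)$ runs along it from one vertical side of $R'$ to the other. The two segments must cross in the interior of $R'$, which proves the claim.

For a curve $c$, let $\psi(c)$ be the minimum of $\psi$ over the finitely many oriented saddle connections contained in geodesic representatives of $c$. Then $\psi(f(c))=\psi(c)-1$. By the claim and Subsection~\ref{flat}, we have $|\psi(c)-\psi(c')|\leq M$ whenever $c$ and $c'$ are adjacent in $\C(S)$. It follows that $j\leq M\,d_{\C}(c,f^{j}(c))$ for all $j\geq 1$.
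\end{proof}

\begin{proposition}\label{key}
We have $\ell_{\C}(f)\geq\nu/(14000g^{2})$, and the inequality is strict.
\end{proposition}

\begin{proof}
Let $m=\lceil 20r^{2}/\nu\rceil\leq 21r^{2}/\nu$. By Lemma~\ref{mixing}, every entry of $A^{2m}$ is at least $r\geq 3$. Lemmas~\ref{distance} and~\ref{partition} give
\[\ell_{\C}(f)\geq\frac{\nu}{42r^{2}}\geq\frac{\nu}{13608(g-1)^{2}}.\qedhere\]
\end{proof}

If $f$ has an eigenspace of dimension at least $k$, then $\nu\geq\max\{k,1\}\geq(k+1)/2$ by Lemma~\ref{homology}. Proposition~\ref{key} therefore gives the lower bound in Theorem~\ref{main}.

\section{Construction of pseudo-Anosovs with small translation length}\label{con}

The aim of this section is the following statement.

\begin{proposition}\label{upper}
Let $m\geq 1$ and $g\geq 32m$. Then there is a pseudo-Anosov $f\in\Mod(S)$ with $\kappa(f)\geq 4m+3$ and $\ell_{\C}(f)\leq 512m/g^{2}$.
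\end{proposition}

\subsection{Outline of proof}

In Subsection~\ref{speeds} we choose the number of handles in each of four rows, and the speed at which each row will rotate. These choices make the genus exactly $g$. The surface, the curve $b$ and the homeomorphism $\rho$ are built in Subsection~\ref{surface}. In Subsection~\ref{fill} we show that the $\rho$-orbit of $b$ fills, so that some $f=T_{b}^{q}\rho$ is pseudo-Anosov, and we compute its invariant homology. Its translation length is estimated in Subsection~\ref{slow}.

\subsection{Rows and speeds}\label{speeds}

Since $g/(16m)\geq 2$, Bertrand's postulate provides an odd prime $n$ with
\begin{equation}\label{prime}
\frac{g}{16m}<n\leq\frac{g}{8m}.
\end{equation}

\begin{lemma}\label{arith}
There are integers $n_{1},n_{3}\geq g/4$ and $p,p_{1},p_{3}$ such that
\[g=1+2mn+n_{1}+n_{3}\quad\text{and}\quad|pn_{1}-p_{1}n|=|pn_{3}-p_{3}n|=1.\]
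\end{lemma}

\begin{proof}
Put $G=g-1-2mn$, so that $G\geq 3g/4-1$. If $n$ divides $G$, let $u=1$. Otherwise choose $u$ with $2u\equiv G \pmod n$. In both cases $u$ is invertible modulo $n$, and we let $p$ be an inverse.

Choose $n_{1}\equiv u\pmod n$ with $|n_{1}-G/2|\leq n/2$, and put $n_{3}=G-n_{1}$. Then $pn_{1}\equiv 1$ and $pn_{3}\equiv\pm 1$ modulo $n$, which provides $p_{1}$ and $p_{3}$. Finally, $n\leq g/8$, so both $n_{1}$ and $n_{3}$ are at least $(G-n)/2\geq 5g/16-1/2\geq g/4$.
\end{proof}

We index the rows by $i\in\Z/4\Z$. Put $n_{0}=n_{2}=n$ and $p_{0}=p_{2}=p$, and let the {\em speed} of row $i$ be $\theta_{i}=p_{i}/n_{i}$. All four fractions are in lowest terms. Consecutive rows have different speeds, and
\begin{equation}\label{close}
\left|\theta_{i}-\frac{p}{n}\right|\leq\frac{4}{ng}\quad\text{for all }i.
\end{equation}

\subsection{Cylinder concatenation}\label{surface}

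Consider two disjoint horizontal segments of the same length on a horizontal line in a translation surface. To {\em cross-glue} them, we cut along both and glue the lower bank of each to the upper bank of the other by a translation. This is a local version of the operation in \cite[Section 3]{J}.

A disk containing the two segments and the interval between them is replaced by a one-holed torus, which we call a {\em handle}. The two left endpoints become one point, as do the two right endpoints. The handle retracts onto the graph formed by these two points, the two reglued segments, and the interval between them. If the midpoints of the segments lie on two different closed vertical curves, then these curves are concatenated into one.

Start with the torus $(\R/\Z)\times(\R/4\Z)$, with coordinates $(x,y)$. Put $K=2m+3$, choose $\varepsilon>0$ with
\begin{equation}\label{eps}
(K+1)\varepsilon<\min_{i}\frac{1}{n_{i}},
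\end{equation}
and let $x_{s}=s\varepsilon$ for $1\leq s\leq K$. Partition the set $\{1,\ldots,K-1\}$ as
\[P_{0}=\{1,3,\ldots,2m-1\},\quad P_{2}=\{2,4,\ldots,2m\},\quad P_{1}=\{2m+1\},\quad P_{3}=\{2m+2\}.\]
For each row $i$, each $s\in P_{i}$ and each $l\in\Z/n_{i}\Z$, cross-glue the horizontal segments of length $\varepsilon/2$ centred at
\[\left(x_{s}+\frac{l}{n_{i}},\,i\right)\quad\text{and}\quad\left(x_{s+1}+\frac{l}{n_{i}},\,i\right).\]
No $P_{i}$ contains two consecutive integers, so by (\ref{eps}) these operations take place in disjoint disks. The resulting surface has genus $1+2mn+n_{1}+n_{3}=g$, and we identify it with $S$.

The vertical circles $x=x_{1},\ldots,x=x_{K}$ meet only the segments with $l=0$. For each $s<K$, exactly one cross-gluing joins the circle $x=x_{s}$ to the circle $x=x_{s+1}$. Performing these in order of increasing $s$, each one concatenates two different curves. The $K$ circles therefore become a single simple closed curve $b$.

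Let $\theta:\R/4\Z\to\R$ be the function that takes the value $\theta_{i}$ at $i$ and is affine on each interval $[i,i+1]$. Define
\[\rho(x,y)=(x+\theta(y),y).\]
On the circle $y=i$ this is a translation by a multiple of $1/n_{i}$, so it respects the cross-gluings. Hence $\rho$ is an orientation-preserving homeomorphism of $S$. We write $b_{j}=\rho^{j}(b)$.

\subsection{Filling and invariant homology}\label{fill}

\begin{lemma}\label{fills}
The curves $b_{j}$, $j\in\Z$, fill $S$.
\end{lemma}

\begin{proof}
Let $a_{i}$ be the circle $y=i+1/2$. These four curves cut $S$ into subsurfaces $Y_{i}=\{|y-i|\leq 1/2\}$ of positive genus. Each $b_{j}$ crosses each $a_{i}$ exactly $K$ times, always upwards. So the $a_{i}$ are essential and pairwise non-isotopic, and each $b_{j}$ is in minimal position with them.

Suppose that an essential simple closed curve $c$ has $i(c,b_{j})=0$ for all $j$. If $Q$ is a common multiple of the $n_{i}$, then $\rho^{Q}$ fixes the circles $y=i$ pointwise. It is a product of powers of the twists $T_{a_{i}}$, with exponents of absolute value $Q|\theta_{i+1}-\theta_{i}|\neq 0$. Applying (\ref{twist}) with $Q$ large gives $i(c,a_{i})=0$ for all $i$. So $c$ can be isotoped into some $Y_{i}$. By minimal position, it has intersection number zero with every arc of $b_{j}\cap Y_{i}$, for every $j$.

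The surface $Y_{i}$ retracts vertically onto the graph $G_{i}$ obtained from the circle $y=i$. The arcs of $b_{j}\cap Y_{i}$ are isotopic, with endpoints moving in $\partial Y_{i}$, to the vertical arcs that cross $G_{i}$ at the points $x=x_{s}+j\theta_{i}$. As $j$ varies, $j\theta_{i}$ runs through all multiples of $1/n_{i}$ modulo $1$. We thus obtain a finite system of disjoint vertical arcs, which includes one through the midpoint of every reglued segment of $G_{i}$.

Removing the interiors of the reglued segments from $G_{i}$ leaves a single circle. This circle also meets our system of arcs, because the circle $x=x_{K}$ is not cut in row $0$, and the circle $x=x_{1}$ is not cut in the other rows. So the arcs cut $G_{i}$ into trees, and hence cut $Y_{i}$ into disks. The curve $c$ can be isotoped into one of these disks, which is a contradiction.
\end{proof}

By Theorem~\ref{fathi}, we can fix an integer $q$ for which $f=T_{b}^{q}\rho$ is pseudo-Anosov.

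\begin{lemma}\label{fixed}
We have $\kappa(f)\geq 4m+3$.
\end{lemma}

\begin{proof}
The handles are disjoint one-holed tori, so their first homology groups span a direct sum in $H_{1}(S,\R)$. For each $s\in P_{i}$, the map $\rho$ cyclically permutes the graphs onto which the $n_{i}$ corresponding handles retract, and $\rho^{n_{i}}$ fixes each graph pointwise. Summing over orbits gives two independent classes fixed by $\rho$ for each of the $2m+2$ values of $s$. So $\rho$ fixes a subspace of dimension $4m+4$. The classes in this subspace that have algebraic intersection number zero with $b$ are also fixed by $T_{b}$.
\end{proof}

\subsection{Translation length}\label{slow}

Let $\Theta=[\min\theta_{i},\max\theta_{i}]$, and let $\D$ be the set of integers $d\geq 0$ for which the interval $d\,\Theta$ contains an integer. Since $\Theta$ is convex, $d\,\Theta+d'\Theta=(d+d')\Theta$. Hence $\D$ contains $0$ and is closed under addition.

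\begin{lemma}\label{disjoint}
If $j\geq 1$ does not belong to $\D$, then $i(b,f^{j}(b))=0$.
\end{lemma}

\begin{proof}
We first show that $b_{d}$ is disjoint from $b$ for every positive $d\notin\D$. If they meet, then $x_{s}+d\,\theta(y)\equiv x_{s'}$ modulo $1$ for some $s$, $s'$ and $y$. So $d\,\Theta$ comes within $K\varepsilon$ of an integer. However, $d\,\Theta$ contains no integer, and each of its endpoints is a multiple of some $1/n_{i}$. This contradicts (\ref{eps}). Applying powers of $\rho$, we see that for $t<t'$ the curves $b_{t}$ and $b_{t'}$ can meet only if $t'-t\in\D$.

Choose annular neighbourhoods $U_{t}$ of the curves $b_{t}$, $0\leq t\leq j$, that are disjoint whenever the curves are disjoint. Take each twist $T_{b_{t}}$ to be supported in $U_{t}$. In $\Mod(S)$ we have
\[f^{j}=T_{b_{0}}^{q}T_{b_{1}}^{q}\cdots T_{b_{j-1}}^{q}\,\rho^{j}.\]
Put $c_{j}=b_{j}$ and $c_{t}=T_{b_{t}}^{q}(c_{t+1})$ for $t<j$, so that $c_{0}$ represents $f^{j}(b)$. Let
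\[W_{t}=\bigcup\{U_{t'}\,|\,t\leq t'\leq j\text{ and }j-t'\in\D\}.\]

We prove by downward induction that $c_{t}\subset W_{t}$. This is clear for $t=j$. If $j-t\in\D$, then $c_{t}\subset W_{t+1}\cup U_{t}=W_{t}$. If $j-t\notin\D$, then $U_{t}$ is disjoint from $W_{t+1}$. Indeed, otherwise both $t'-t$ and $j-t'$ would lie in $\D$ for some $t'$, and so would their sum. In this case $c_{t}=c_{t+1}\subset W_{t+1}=W_{t}$.

Since $j\notin\D$, the second case occurs at $t=0$. Thus $c_{0}$ is disjoint from $U_{0}$, and so from $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
As $p$ is invertible modulo $n$, there is an integer $j$ with
\[jp\equiv\frac{n-1}{2}\pmod n\quad\text{and}\quad\frac{ng}{16}-n<j\leq\frac{ng}{16}.\]
The distance from $jp/n$ to the nearest integer is $(n-1)/(2n)\geq 1/3$. By (\ref{close}), every point of $j\,\Theta$ is within $1/4$ of $jp/n$. Hence $j\notin\D$, and Lemma~\ref{disjoint} gives $d_{\C}(b,f^{j}(b))\leq 1$. By the triangle inequality, $\ell_{\C}(f)\leq 1/j$.

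Since $g\geq 32$, we have $j>ng/32$. Together with (\ref{prime}), this gives
\[\ell_{\C}(f)\leq\frac{32}{ng}\leq\frac{512m}{g^{2}}.\]
The bound on $\kappa(f)$ is Lemma~\ref{fixed}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The lower bound was obtained at the end of Section~\ref{markov}. If $g\geq 32(k+1)$, the upper bound is Proposition~\ref{upper} with $m=k+1$. If $g<32(k+1)$, then Theorem~\ref{torelli} gives
\[L_{\C}(k,g)\leq L_{\C}(2g,g)\leq\frac{C_{0}}{g}\leq 32C_{0}\,\frac{k+1}{g^{2}}.\]
This finishes the proof of Theorem~\ref{main}.

\section{Normal generators}\label{ng}

We now turn to Theorem~\ref{normal}. We show that a small feedback set produces a pair of curves to which a criterion of Lanier-Margalit applies.

\subsection{Well-suited curves}

The following is one of the well-suited curve criteria of \cite{LM}. We recall its short proof.

\begin{lemma}[Lanier-Margalit]\label{suited}
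Let $g\geq 3$ and $f\in\Mod(S)$. If there are simple closed curves $c$ and $d$ with $i(c,d)=1$ and $i(f(c),d)=0$, then $f$ is a normal generator.
\end{lemma}

\begin{proof}
The normal closure $N$ of $f$ contains $h=T_{c}fT_{c}^{-1}f^{-1}=T_{c}T_{f(c)}^{-1}$. The curve $h(d)=T_{c}(d)$ meets $d$ exactly once, and $N$ contains $T_{d}hT_{d}^{-1}h^{-1}=T_{d}T_{h(d)}^{-1}$. All pairs of curves meeting once are equivalent under $\Mod(S)$, so the twists about any two such curves agree in $\Mod(S)/N$. All of the Humphries generators therefore have the same image, and the quotient is cyclic. For $g\geq 3$ the group $\Mod(S)$ is perfect, and so the quotient is trivial.
\end{proof}

\subsection{Curves from a small feedback set}

We return to the notation of Subsection~\ref{feedback}.

\begin{proposition}\label{curves}
If $\nu<g$, then there are simple closed curves $c$ and $d$ with $i(c,d)=1$ and $i(f(c),d)=0$.
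\end{proposition}

\begin{proof}
All homology in this proof has coefficients in $\Z/2\Z$. For $0\leq j\leq r-\nu$, let $\Gamma_{j}$ be the subgraph of $\Gamma$ formed by all of the vertices and the edges $e_{1},\ldots,e_{j}$. Put $\Gamma_{j}^{+}=\Gamma_{j}\cup F$, and let $h_{j}$ be the dimension of the image of $H_{1}(\Gamma_{j}^{+})$ in $H_{1}(S)$.

We have $h_{0}\leq\nu$ and $h_{r-\nu}=2g$, and $h_{j}$ increases by at most one at each step. So at least $2g-\nu$ indices satisfy $h_{j}>h_{j-1}$. For each of them, $e_{j}$ lies on a cycle in $\Gamma_{j}^{+}$.

The difference $\dim H_{1}(\Gamma_{j}^{+})-\dim H_{1}(\Gamma_{j})$ lies between $0$ and $\nu$, and is non-decreasing in $j$. It increases exactly when $e_{j}$ lies on a cycle in $\Gamma_{j}^{+}$ but on no cycle in $\Gamma_{j}$. So there are at most $\nu$ indices of that kind.

Since $2g-\nu>\nu$, we can choose $j$ such that $h_{j}>h_{j-1}$ and $e_{j}$ lies on an embedded cycle $c\subset\Gamma_{j}$. By (\ref{order}), the curve $f(c)$ is homotopic to the loop $\varphi(c)$, which lies in $\Gamma_{j-1}^{+}$.

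We claim that the two sides of $e_{j}$ belong to the same component of $S\setminus\Gamma_{j}^{+}$. If not, the boundary of the component on one side is a cycle in $\Gamma_{j}^{+}$ that contains $e_{j}$ and is null-homologous in $S$. Every cycle in $\Gamma_{j}^{+}$ is then homologous in $S$ to a cycle in $\Gamma_{j-1}^{+}$, which contradicts $h_{j}>h_{j-1}$.

Joining the two sides of $e_{j}$ by an embedded arc in this component, we obtain a simple closed curve $d$ that crosses $e_{j}$ once and is otherwise disjoint from $\Gamma_{j}^{+}$. It meets $c$ exactly once, and it is disjoint from $\varphi(c)$.
\end{proof}

\subsection{Proof of Theorem~\ref{normal}}

Suppose that $\ell_{\C}(f)\leq 1/(14000g)$. By Proposition~\ref{key}, we have
\[\nu<14000g^{2}\,\ell_{\C}(f)\leq g.\]
Proposition~\ref{curves} now provides curves satisfying the hypotheses of Lemma~\ref{suited}, and so $f$ is a normal generator. This proves Theorem~\ref{normal}.

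The Torelli group is a proper normal subgroup, so Theorem~\ref{torelli} shows that the order $1/g$ of the threshold cannot be improved.

\end{document}
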